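\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{eg}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\NHilb}{NHilb}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title{D-critical loci for local toric Calabi-Yau 3-folds by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

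\begin{document}

\begin{abstract}
Katz and Shi proved that the canonical d-critical structure on the Hilbert scheme of points of a local toric Calabi-Yau 3-fold is given locally by the cubic potential on the noncommutative Hilbert scheme of $\C^3$. We give a short proof which needs no model of the derived moduli stack and no calculation of its symplectic form. The d-critical structure depends linearly and naturally on the volume form, so on $\C^3$ it transforms under $GL_3$ by the determinant. Up to a scalar, the cubic potential is the only section that does so.
\end{abstract}

\maketitle

\section{Introduction}

A d-critical structure \cite{Joy15} records how a scheme or a stack is locally a critical locus. Together with an orientation, it determines the motivic Donaldson-Thomas invariant of \cite{BJM19}. Moduli of compactly supported sheaves on a Calabi-Yau 3-fold carry a canonical one, constructed in two steps: a volume form induces a $-1$-shifted symplectic form on the derived moduli stack \cite{PTVV13, BD21}, and this form is truncated using a Darboux theorem \cite{BBBJ15}. For points on $\C^3$ there is also an elementary one, since $\Hilb^n(\C^3)$ is the critical locus of $W=\tr([B_1,B_2]B_3)$ on a smooth variety $\NHilb^n(\C^3)$ \cite{BBS13}.

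Let $K_S$ be the total space of the canonical bundle of a smooth projective toric surface $S$. Katz and Shi \cite{KSb} proved that the canonical d-critical structures on the stack of length $n$ sheaves on $K_S$ and on $\Hilb^n(K_S)$ are covered by copies of the critical chart defined by $W$. They deduced that for $S=\PP^2$ and $S=\mathbb{F}_k$ the canonical structure is isomorphic to the one they had glued by hand in \cite{KSa}. We give a new proof of these results (Theorem~\ref{main} and Corollary~\ref{glued}), stated for all smooth projective rational surfaces.

The difficulty lies in the case of $\C^3$. In \cite{KSb} one builds a cdga with a universal module, identifies its quotient by $GL_n$ with the derived moduli stack using Ginzburg's bimodule resolution and the Whitehead theorem, and then calculates the symplectic form and a primitive. Ricolfi and Savvas \cite{RS} settled the case of $\C^3$ independently, also through an explicit derived model. Another route is the general identification, due to Bozec, Calaque and Scherotzke \cite{BCS}, of moduli of objects in deformed Calabi-Yau completions with twisted cotangent stacks.

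Our proof makes no comparison of derived stacks. Let $A$ be the coordinate ring of the space of triples of matrices, and $I$ the ideal of commuting triples. The canonical d-critical structure is an element of $A/I^2$, and by naturality it transforms under $GL_3$ as the volume form does. In particular it has degree three. Since $I^2$ starts in degree four, it is an honest cubic polynomial, and its symmetries force it to be a multiple of $W$. From derived geometry we use only the constructions which define the canonical structure.

That $W$ transforms like the volume form is built into its definition in \cite{BBS13} and is pointed out in \cite[Section 2.2]{KSa}. We use the converse, which for polynomials is the classical uniqueness of the Cartan 3-form. A degree count modulo $I^2$ of the same kind appears in \cite{She} for a determinantal cubic. The covering argument which passes from $\C^3$ to $K_S$ is that of Katz and Shi, and we include its proof.

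\subsection{Outline of the paper}
Section~\ref{sec:background} recalls the definitions of the two d-critical structures. Section~\ref{sec:C3} compares them on $\C^3$, and Section~\ref{sec:surface} treats local surfaces.

\subsection{Notation}
We work over $\C$. Throughout, $X$ is a smooth quasi-projective 3-fold and $\Omega$ is a volume form on $X$, that is, a nowhere vanishing algebraic 3-form. On $\C^3$ we put $\Omega_0=dx_1\wedge dx_2\wedge dx_3$. The classical stack of length $n$ sheaves on $X$ is $M^n_X$. An open embedding $j:X'\to X$ induces an open embedding $\hat\jmath:M^n_{X'}\to M^n_X$, $E\mapsto j_*E$.

\section{Background}\label{sec:background}

\subsection{Background on the shifted symplectic form}
Let $\cM_X$ be the moduli of objects of the dg category $\Perf(X)$ \cite{TV07, BD21}. A morphism from a derived stack $\cN$ to $\cM_X$ is a dg functor $F:\Perf(X)\to\Perf(\cN)$. A family $E$ of compactly supported sheaves corresponds to the functor $P\mapsto\pr_{\cN*}(P\otimes E)$. Length $n$ sheaves form an open derived Artin substack $\cM^n_X$. Its truncation is $M^n_X$, and its tangent complex at $E$ is $\RHom(E,E)[1]$.

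By the Hochschild-Kostant-Rosenberg theorem, $HH_i(\Perf(X))=\bigoplus_{p-q=i}H^q(X,\Omega_X^p)$; see \cite{Kel98, Wei97}. This vanishes for $i>3$, so negative cyclic homology in degree three is
\begin{equation}\label{hkr}
HC_3^-(\Perf(X))=HH_3(\Perf(X))=H^0(X,\Omega^3_X).
\end{equation}
These identifications are linear and commute with pullback along open embeddings. We use them to regard $\Omega$ as a negative cyclic class.

\begin{thm}[{\cite[Section 5, Theorem 5.5]{BD21}}]\label{BD}
There is a $\C$-linear map $\kappa$, natural in $\cN$, from $HC_3^-(\Perf(\cN))$ to the space of equivalence classes of closed $2$-forms of degree $-1$ on $\cN$. If $F$ is the universal functor, then $\omega_\Omega:=\kappa(F_*\Omega)$ is a $-1$-shifted symplectic form on $\cM_X$.
\end{thm}

Thus, if $f:\cN\to\cM_X$ corresponds to a functor $F$, then
\begin{equation}\label{pull}
f^*\omega_\Omega=\kappa(F_*\Omega).
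\end{equation}

\subsection{Background on d-critical structures}
We recall what we need from \cite[Sections 2.1 and 2.8]{Joy15}. Every scheme $Y$ locally of finite type has a sheaf of vector spaces $\cS^0_Y$. If $Y$ is closed in a smooth scheme $U$ with ideal $I$, then $\cS_Y^0\subset O_U/I^2$ consists of the classes $[f]$ such that $df\in I\cdot\Omega^1_U$ and $f$ vanishes on $Y_{red}$. In particular $\cS^0_Y=0$ when $Y$ is smooth. Sections pull back along any morphism of schemes. If the morphism extends to a map $\Phi$ of the ambient smooth schemes, the pullback of $[f]$ is $[f\circ\Phi]$.

A \emph{critical chart} $(R,U,f,i)$ for a section $s$ consists of an open subset $R\subset Y$, a function $f$ on a smooth scheme $U$, and an isomorphism $i:R\to\Crit(f)\subset U$, such that $s|_R=[f]$. The section is a \emph{d-critical structure} if critical charts cover $Y$.

On an Artin stack $M$, a section of $\cS^0_M$ is a collection of sections on the schemes smooth over $M$, compatible with all morphisms over $M$. It is a d-critical structure if each of these sections is one. A section is determined by its pullback to a smooth cover, and sections on $[Y/G]$ are the $G$-invariant sections on $Y$.

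\begin{eg}[\cite{BBS13}]\label{matrix}
Let $A_n$ be the polynomial ring on the entries of three $n\times n$ matrices $B_1,B_2,B_3$, and let
\[
W=W_n=\tr([B_1,B_2]B_3)\in A_n .
\]
This cubic is nonzero for $n\geq2$. Its Jacobian ideal $I_n$ is generated by the entries of the commutators $[B_a,B_b]$. So $C_n=\Crit(W)$ is the scheme of commuting triples, and letting $x_a$ act by $B_a$ identifies $[C_n/GL_n]$ with $M^n_{\C^3}$. The critical chart $(C_n,\Spec A_n,W,i)$ defines a d-critical structure $[W]$ on this stack.

The smooth variety $\NHilb^n(\C^3)$ is the quotient by $GL_n$ of the space of tuples $(B_1,B_2,B_3,v)$ in which $v$ generates $\C^n$ under the $B_a$. The function $W$ descends to it, and the critical locus is $\Hilb^n(\C^3)$. Since $\Hilb^n(\C^3)$ is open in the vector bundle $[(C_n\times\C^n)/GL_n]$, the forgetful map to $M^n_{\C^3}$ is smooth.
\end{eg}

\begin{defn}[{\cite[Theorem 2.10]{BBBJ15}}]\label{darboux}
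Let $(\cM,\omega)$ be a $-1$-shifted symplectic derived Artin stack. A \emph{Darboux chart} at a point $p$ is a smooth morphism $\varphi:\mathbf{Spec}\,R\to\cM$ of relative dimension $\dim H^1(\mathbb{L}_\cM|_p)$, with a point $t$ over $p$ and a function $H\in R^0$, such that:
\begin{enumerate}
\item[(i)] $R^0$ is smooth with \'etale coordinates $u_1,\dots,u_r$, and $R$ is freely generated over $R^0$ by elements $\xi_1,\dots,\xi_r$ of degree $-1$ and finitely many elements of degree $-2$;
\item[(ii)] $d\xi_a=\partial H/\partial u_a$, and $H$ vanishes on $\Crit(H)_{red}$;
\item[(iii)] $\varphi^*\omega\sim(\sum_a d_{dR}\xi_a\,d_{dR}u_a,0,0,\dots)$;
\item[(iv)] $R$ is minimal at $t$, meaning that $\Omega^1_R|_t$ has zero differential. In particular the Hessian of $H$ vanishes at $t$.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorems 2.10 and 3.18]{BBBJ15}}]\label{trunc}
Every point of $\cM$ has a Darboux chart. There is a unique d-critical structure on $t_0(\cM)$ whose pullback to $\Crit(H)$ is $[H]$ for every Darboux chart.
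\end{thm}

Applied to $(\cM^n_X,\omega_\Omega)$, this gives the \emph{canonical d-critical structure} $s^n_\Omega$ on $M^n_X$. The canonical d-critical structure on $\Hilb^n(X)$ is its pullback along the forgetful map $Z\mapsto O_Z$.

\section{The d-critical structure for zero dimensional sheaves on $\C^3$}\label{sec:C3}

\subsection{Dependence on the volume form}
We first read off three formal properties from the definitions. The third will only serve to show that a certain constant is independent of $n$.

\begin{lem}\label{natural}
The canonical d-critical structures satisfy the following.
\begin{enumerate}
\item[(a)] $s^n_{\lambda\Omega}=\lambda s^n_\Omega$ for $\lambda\in\C^*$.
\item[(b)] $\hat\jmath^{\,*}s^n_\Omega=s^n_{j^*\Omega}$ for every open embedding $j:X'\to X$, in particular for every automorphism.
\item[(c)] On the open substack of $M^m_X\times M^n_X$ of pairs with disjoint supports, the direct sum map pulls $s^{m+n}_\Omega$ back to $\pr_1^*s^m_\Omega+\pr_2^*s^n_\Omega$.
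\end{enumerate}
\end{lem}

\begin{proof}
(a) By linearity, $\omega_{\lambda\Omega}=\lambda\omega_\Omega$. Replacing $(\xi_a,H)$ by $(\lambda\xi_a,\lambda H)$ turns a Darboux chart for $\omega_\Omega$ into one for $\lambda\omega_\Omega$. Now apply Theorem~\ref{trunc}.

(b) By the projection formula, $\hat\jmath$ is the truncation of the morphism $\cM^n_{X'}\to\cM^n_X$ given by $F\mapsto F\circ j^*$. By \eqref{pull}, this morphism pulls $\omega_\Omega$ back to $\kappa(F_*j^*\Omega)=\omega_{j^*\Omega}$. It is \'etale, because $\RHom(E,E)=\RHom(j_*E,j_*E)$. So composing with it turns a Darboux chart for $\omega_{j^*\Omega}$ into a Darboux chart for $\omega_\Omega$ with the same $H$.

(c) Direct sum is the morphism $(F_1,F_2)\mapsto F_1\oplus F_2$. By additivity of cyclic homology \cite{Kel99}, we have $(F_1\oplus F_2)_*=F_{1*}+F_{2*}$. Hence, by \eqref{pull}, it pulls $\omega_\Omega$ back to $\pr_1^*\omega_\Omega+\pr_2^*\omega_\Omega$. It is \'etale at pairs $(E_1,E_2)$ with disjoint supports, because there $\RHom(E_1,E_2)=\RHom(E_2,E_1)=0$. The product of Darboux charts at $E_1$ and $E_2$ therefore gives, after shrinking, a Darboux chart at $E_1\oplus E_2$ with function $H_1+H_2$.
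\end{proof}

\subsection{A characterization of the potential}
The group $GL_3$ acts on $\Spec A_n$ by $B_a\mapsto\sum_b g_{ab}B_b$. This action commutes with conjugation by $GL_n$ and preserves $I_n$.

\begin{lem}\label{unique}
Suppose that $\sigma\in A_n/I_n^2$ is $GL_n$-invariant and that $g^*\sigma=\det(g)\,\sigma$ for all $g\in GL_3$. Then $\sigma$ is a scalar multiple of $[W]$.
\end{lem}

\begin{proof}
Taking $g$ scalar shows that $\sigma$ lies in the degree three part of the graded ring $A_n/I_n^2$. The ideal $I_n^2$ is generated in degree four, so $\sigma=[f]$ for a unique homogeneous cubic $f$. By uniqueness, $f$ has the same symmetries as $\sigma$. Taking $g$ diagonal shows that $f$ is trilinear in $B_1,B_2,B_3$, and taking permutation matrices shows that it is alternating.

By the first fundamental theorem of invariant theory, the multilinear conjugation invariants of matrices are spanned by products of traces of words \cite[Section 1]{Pro76}. So $f$ is a linear combination of
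\begin{gather*}
\tr(B_1B_2B_3),\qquad \tr(B_2B_1B_3),\\
\tr(B_1)\tr(B_2B_3),\quad \tr(B_2)\tr(B_1B_3),\quad \tr(B_3)\tr(B_1B_2),\quad \tr(B_1)\tr(B_2)\tr(B_3).
\end{gather*}
Antisymmetrization fixes $f$ and sends the first two terms to $\pm W/2$. It kills the other four, since each is fixed by a transposition.
\end{proof}

\subsection{Comparison of the two d-critical structures}

\begin{thm}\label{C3}
There is a constant $c\in\C^*$ such that $s^n_{\Omega_0}=c\,[W]$ on $M^n_{\C^3}$ for all $n\geq1$.
\end{thm}

\begin{proof}
Both sides vanish for $n=1$, since $C_1=\C^3$ is smooth. Let $n\geq2$, and view $s^n_{\Omega_0}$ as a $GL_n$-invariant element of $H^0(\cS^0_{C_n})\subset A_n/I_n^2$. The action of $g\in GL_3$ on $C_n$ lifts the automorphism $E\mapsto g_*E$ of $M^n_{\C^3}$. Lemma~\ref{natural}(a) and (b) give
\[
g^*s^n_{\Omega_0}=s^n_{g^*\Omega_0}=\det(g)\,s^n_{\Omega_0}.
\]
By Lemma~\ref{unique}, $s^n_{\Omega_0}=c_n[W]$ for some $c_n\in\C$.

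Suppose that $c_n=0$. Take a Darboux chart at $O_0^{\oplus n}$, and let $J$ be the Jacobian ideal of $H$ in the local ring $(R^0_t,\fm)$. Then $H\in J^2$ by Theorem~\ref{trunc}, and $J\subset\fm^2$ by Definition~\ref{darboux}(iv). Derivatives of elements of $J$ lie in $\fm$, so the Leibniz rule gives $\partial H/\partial u_a\in\fm J$. Thus $J=\fm J$, and $J=0$ by Nakayama's lemma. It follows that $M^n_{\C^3}$ is smooth at $O_0^{\oplus n}$, and hence that $C_n$ is smooth at $0$. This is false, because $I_n$ is nonzero and generated by quadrics. So $c_n\neq0$.

Finally we compare $c_n$ and $c_{n+1}$. The block diagonal map $\Spec A_n\times\Spec A_1\to\Spec A_{n+1}$ lifts the direct sum map, and it pulls $W_{n+1}$ back to $W_n$. Apply Lemma~\ref{natural}(c) near a point $(0,q)\in C_n\times C_1$ with $q\neq0$. It shows that the germ of $(c_{n+1}-c_n)W_n$ lies in the ideal generated by $I_n^2$, and so vanishes to order at least four. As $W_n$ vanishes there to order exactly three, $c_{n+1}=c_n$.
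\end{proof}

\noindent\textbf{Remark.} The value of $c$ depends on conventions, such as the normalization of \eqref{hkr}, and we do not need it. Rescaling that one identification makes $c=1$ for all $n$ at once.

\section{The d-critical structure on $\Hilb^n(K_S)$}\label{sec:surface}

Let $S$ be a smooth projective rational surface, for example a toric one. Let $\pi:K_S\to S$ be its canonical bundle, and let $\Omega$ be any volume form on $K_S$. Call an open embedding $j:\C^3\to K_S$ \emph{adapted} to $\Omega$ if $j^*\Omega=c^{-1}\Omega_0$. The induction in the next proof follows \cite{KSa, KSb}.

\begin{prop}\label{cover}
Every finite subset of $K_S$ lies in the image of an adapted embedding.
\end{prop}

\begin{proof}
We claim that every finite set $P\subset S$ lies in an open subset $V\simeq\C^2$. For $\PP^2$, remove a line missing $P$. For $\mathbb{F}_k$, remove a fiber missing $P$, which leaves $\C\times\PP^1$, and then remove a curve $\C\times\{z\}$ missing $P$.

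Any other $S$ is obtained from one of these surfaces by successive blowups of points \cite[Theorem V.10]{Bea96}. So let $\beta:S\to S'$ be the blowup of a point $q$, and choose by induction an open subset $V'\simeq\C^2$ containing $\beta(P)$. If $q\notin V'$, take $V=\beta^{-1}(V')$. Otherwise $\beta^{-1}(V')$ is the total space of $O_{\PP^1}(-1)$, and we remove a fiber missing $P$. This proves the claim.

Now let $P$ be the projection to $S$ of the given finite set. Line bundles on $\C^2$ are trivial, so there is an isomorphism $j:\C^3\to\pi^{-1}(V)$. The ratio $j^*\Omega/\Omega_0$ is a unit of $\C[x_1,x_2,x_3]$, hence a constant. Rescaling $x_1$ makes $j$ adapted.
\end{proof}

\begin{thm}\label{main}
As $j$ runs over the adapted embeddings, the open substacks $\hat\jmath(M^n_{\C^3})$ cover $M^n_{K_S}$, and $\hat\jmath^{\,*}s^n_\Omega=[W]$. Thus the canonical d-critical structure on $M^n_{K_S}$ is given on a smooth cover by copies of the critical chart
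\[
(\Spec(A_n/(\partial W)),\ \Spec A_n,\ W,\ i).
\]
The canonical d-critical structure on $\Hilb^n(K_S)$ is given on the corresponding Zariski open cover by copies of the critical chart
\[
(\Hilb^n(\C^3),\ \NHilb^n(\C^3),\ W,\ i).
\]
\end{thm}

\begin{proof}
A length $n$ sheaf has finite support, so these substacks cover by Proposition~\ref{cover}. Lemma~\ref{natural} and Theorem~\ref{C3} give
\[
\hat\jmath^{\,*}s^n_\Omega=s^n_{c^{-1}\Omega_0}=c^{-1}s^n_{\Omega_0}=[W].
\]
The preimage of $\hat\jmath(M^n_{\C^3})$ in $\Hilb^n(K_S)$ is $\Hilb^n(\C^3)$, so it remains to pull $[W]$ back along $\Hilb^n(\C^3)\to M^n_{\C^3}$. Zariski locally on $\NHilb^n(\C^3)$, a frame of the tautological rank $n$ bundle defines a map to $\Spec A_n$. This map pulls $W$ back to $W$, and on the Hilbert scheme it lifts the forgetful map. Hence $[W]$ pulls back to $[W]$.
\end{proof}

For $S=\PP^2$ or $S=\mathbb{F}_k$, Katz and Shi \cite[Section 3]{KSa} fix a volume form $\Omega$ and a family of open embeddings $j_\alpha:\C^3\to K_S$ with $j_\alpha^*\Omega=\Omega_0$, such that the resulting copies of $\Hilb^n(\C^3)$ cover $\Hilb^n(K_S)$. Their d-critical structure is the section which equals $[W]$ on each copy.

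\begin{cor}\label{glued}
For $S=\PP^2$ or $S=\mathbb{F}_k$, the d-critical structure of \cite{KSa} on $\Hilb^n(K_S)$ equals the canonical d-critical structure of $c^{-1}\Omega$, for every $n$. It is isomorphic to the canonical d-critical structure of any volume form on $K_S$.
\end{cor}

\begin{proof}
The $j_\alpha$ are adapted to $c^{-1}\Omega$, so the first statement follows from Theorem~\ref{main}. Units on $K_S$ are constant, since $K_S$ contains a dense $\C^3$. So every volume form is a constant multiple of the exterior derivative of the tautological $2$-form, and scaling the fibers of $\pi$ by $\lambda$ multiplies it by $\lambda$. Any two volume forms are therefore related by an automorphism of $K_S$. By Lemma~\ref{natural}(b), the induced automorphism of $\Hilb^n(K_S)$ identifies their canonical d-critical structures.
\end{proof}

\begin{thebibliography}{PTVV13}

\bibitem[Bea96]{Bea96} A. Beauville, \emph{Complex algebraic surfaces}, 2nd ed., Cambridge University Press, 1996.

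\bibitem[BBS13]{BBS13} K. Behrend, J. Bryan and B. Szendr\H{o}i, \emph{Motivic degree zero Donaldson-Thomas invariants}, Invent. Math. 192 (2013), 111--160.

\bibitem[BBBJ15]{BBBJ15} O. Ben-Bassat, C. Brav, V. Bussi and D. Joyce, \emph{A `Darboux theorem' for shifted symplectic structures on derived Artin stacks, with applications}, Geom. Topol. 19 (2015), 1287--1359.

\bibitem[BCS]{BCS} T. Bozec, D. Calaque and S. Scherotzke, \emph{Relative critical loci and quiver moduli}, arXiv:2006.01069.

\bibitem[BD21]{BD21} C. Brav and T. Dyckerhoff, \emph{Relative Calabi-Yau structures II: shifted Lagrangians in the moduli of objects}, Selecta Math. 27 (2021), arXiv:1812.11913.

\bibitem[BJM19]{BJM19} V. Bussi, D. Joyce and S. Meinhardt, \emph{On motivic vanishing cycles of critical loci}, J. Algebraic Geom. 28 (2019), 405--438.

\bibitem[Joy15]{Joy15} D. Joyce, \emph{A classical model for derived critical loci}, J. Differential Geom. 101 (2015), 289--367.

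\bibitem[KSa]{KSa} S. Katz and Y. Shi, \emph{D-critical locus structure on the Hilbert schemes of some local toric Calabi-Yau threefolds}, arXiv:2009.05529.

\bibitem[KSb]{KSb} S. Katz and Y. Shi, \emph{D-critical loci for local toric Calabi-Yau 3-folds}, arXiv:2108.13510.

\bibitem[Kel98]{Kel98} B. Keller, \emph{On the cyclic homology of ringed spaces and schemes}, Doc. Math. 3 (1998), 231--259.

\bibitem[Kel99]{Kel99} B. Keller, \emph{On the cyclic homology of exact categories}, J. Pure Appl. Algebra 136 (1999), 1--56.

\bibitem[PTVV13]{PTVV13} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013), 271--328.

\bibitem[Pro76]{Pro76} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

\bibitem[RS]{RS} A. T. Ricolfi and M. Savvas, \emph{The d-critical structure on the Quot scheme of points of a Calabi-Yau 3-fold}, arXiv:2106.16133.

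\bibitem[She]{She} A. Sheshmani, \emph{Degeneration of $(-1)$-shifted symplectic stacks and categorification of Donaldson-Thomas invariants}, arXiv:2610.40336.

\bibitem[TV07]{TV07} B. To\"en and M. Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 387--444.

\bibitem[Wei97]{Wei97} C. Weibel, \emph{The Hodge filtration and cyclic homology}, $K$-Theory 12 (1997), 145--164.

\end{thebibliography}

\end{document}
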